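\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.17in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\cM}{\overline M}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Bp}{\mathbf B_+}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Divisors of minimal slope]{Divisors of minimal slope and the Farkas--Popa conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
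Farkas and Popa conjectured that the slope of a divisor of nearly minimal slope on the moduli space of stable curves of genus $g$ is computed by its coefficients of $\lambda$ and $\delta_0$. They proved this for $g\le 23$. We prove the conjecture for infinitely many $g$, and for $g\le 31$. In every genus we prove it for divisors of exactly minimal slope, and up to a linear error for divisors of nearly minimal slope. The conjecture as stated remains open in the other genera.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The slope of the moduli space of curves}
In 1982, Harris and Mumford proved that the moduli space $\cM_g$ of stable curves is of general type for large odd $g$, by constructing an effective divisor whose boundary coefficients are large compared with its Hodge coefficient \cite{HMu}. Eisenbud and Harris extended the result to all $g\ge24$ \cite{EH}. Harris and Morrison \cite{HMo} isolated the relevant ratio, the \emph{slope}, and began the study of its infimum $s_g$. Farkas and Popa \cite{FP} found the first divisor of slope below that of the Brill--Noether divisors. See \cite{CFM} for a survey. Lower bounds for $s_g$ of order $1/g$ are given in \cite{HMo,Pa}. Recently Bakker and Grushevsky \cite{BG} have bounded $s_g$ from above using Weil--Petersson volumes, following Tai's method for abelian varieties \cite{Tai}.

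The slope involves every boundary component, whereas most constructions of divisors give direct access only to irreducible curves. The conjecture of Farkas and Popa says that this loses nothing for the divisors that matter most. Their proof for $g\le23$ uses pencils of curves of genus $i\le11$ on K3 surfaces, and does not extend to general $i$.

\subsection{Non-boundary divisors}
Let $g\ge3$. The classes $\lambda,\delta_0,\dots,\delta_{\lfloor g/2\rfloor}$ form a basis of the rational Picard group of the stack $\M_g$.

\begin{definition}
A \emph{non-boundary divisor} is a nonzero effective $\QQ$-divisor $D$ on $\M_g$ with no component in the boundary. We always write its class as
\[
 D=a\lambda-\sum_{i=0}^{\lfloor g/2\rfloor}b_i\delta_i .
\]
One has $a>0$ and $b_i\ge0$ \cite{HMo}. The \emph{slope} of $D$ is $s(D)=a/\min_i b_i\in(0,\infty]$. We set
\[
 s_g=\inf_D s(D),\qquad s_g^0=\inf_D \frac a{b_0}.
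\]
\end{definition}

\begin{example}
The Brill--Noether divisors \cite{HMu,EH} have classes proportional to
\[
 (g+3)\lambda-\frac{g+1}6\delta_0-\sum_{i\ge1}i(g-i)\delta_i .
\]
Their slope is $a/b_0=6+12/(g+1)$.
\end{example}

\begin{conjecture}[{\cite[Conjecture 1.5]{FP}}]\label{conj}
For each $g$ there is $\epsilon_g>0$ such that every non-boundary divisor $D$ on $\M_g$ with $s(D)\le s_g+\epsilon_g$ satisfies $b_0\le b_i$ for all $i$.
\end{conjecture}

\subsection{Comparing slopes}

\subsubsection{Divisors of nearly minimal slope}
Our first result holds in every genus, with constants independent of the genus.

\begin{theorem}[Section \ref{ss:first}]\label{thm:first}
Let $g\ge3$, and let $D$ be a non-boundary divisor on $\M_g$ with $s(D)<\frac43s_g$. Then
\[
 b_0\le\Bigl(1+4\,\frac{s(D)-s_g}{s(D)}\Bigr)\,b_i\qquad\text{for all } i .
\]
In particular, if $s(D)=s_g$ then $s(D)=a/b_0$. If $s(D_k)\to s_g$, then the ratios $a/b_0$ of the $D_k$ also tend to $s_g$.
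\end{theorem}

\subsubsection{The two infima}
Clearly $s_g^0\le s_g$. The two numbers are asymptotically equal.

\begin{theorem}[Section \ref{ss:second}]\label{thm:second}
For all sufficiently large $g$,
\[
 s_g^0\le s_g\le\Bigl(1+\frac{1300}{(\log g)^2}\Bigr)s_g^0 .
\]
\end{theorem}

\subsection{The conjecture itself}

\subsubsection{Arbitrarily large genus}
In infinitely many genera the error term in Theorem \ref{thm:first} can be removed near $s_g$.

\begin{theorem}[Section \ref{ss:infinite}]\label{thm:infinite}
Conjecture \ref{conj} holds for infinitely many $g$.
\end{theorem}

The proof is a descent. If the conjecture fails in genus $g$, then restriction to the boundary produces a divisor of almost the same slope in some genus $i\le g/2$. The losses form a geometric series. Failure in all large genera would therefore bound $s_g$ away from zero, and a volume estimate excludes this.

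\subsubsection{The canonical slope}
The divisors relevant to the Kodaira dimension of $\cM_g$ are those of slope less than $13/2$. For them the answer changes with the genus.

\begin{theorem}[Section \ref{sec:examples}]\label{thm:canonical}\leavevmode
\begin{enumerate}
\item If $g\le31$, then every non-boundary divisor on $\M_g$ with $s(D)<13/2$ satisfies $b_0<b_i$ for all $i\ge1$. Conjecture \ref{conj} holds for $g\le31$.
\item If $g\ge49$, then there is a non-boundary divisor on $\M_g$ with $s(D)<13/2$ and $b_{24}<b_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove Conjecture \ref{conj} in full, and the proof of Theorem \ref{thm:infinite} does not say which genera it covers. By Theorem \ref{thm:first}, a failure would require divisors with $s(D)\to s_g$ for which some ratio $b_i/b_0$ tends to $1$ from below. By Proposition \ref{prop:failure}, this is impossible when $s_g$ is sufficiently smaller than $s_i$ for all $i\le g/2$. We do not know such a monotonicity statement for every $g$.
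\end{remark}

\subsection{Plan of the paper}
Section \ref{sec:coefficients} proves two inequalities for the coefficients $b_i$. Section \ref{sec:slopes} deduces Theorems \ref{thm:first}, \ref{thm:second} and \ref{thm:infinite}, and Section \ref{sec:examples} proves Theorem \ref{thm:canonical}. Two bigness statements used in Section \ref{sec:slopes} are established in Section \ref{sec:volumes}. One of them depends on a general estimate for families of curves, which is the subject of Section \ref{sec:fibration}.

\subsection{Notations}
We work over $\mathbb C$. The standard formulas for pulling back divisor classes along gluing and forgetful maps, and the positivity statements below, can be found in \cite{ACG}.

\begin{description}
\item[$\M_{g,n}$, $\cM_{g,n}$] the stack of stable pointed curves and its coarse space
\item[$\lambda$] the Hodge class, which is semiample, and big on $\M_g$
\item[$\delta$] the total boundary class
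\item[$\Delta_i$] the boundary divisor of $\cM_g$ corresponding to $\delta_i$
\item[$\delta_{j,\emptyset}$] the class of pointed curves with an unmarked tail of genus $j$
\item[$\psi_k$] the cotangent class at the $k$-th marking, which is nef; we write $\psi$ if $n=1$
\item[$\kappa$] the ample class $12\lambda-\delta+\sum_k\psi_k$
\end{description}

\section{Boundary coefficients}\label{sec:coefficients}

\subsection{Slopes and pseudo-effective classes}
We will bound $s_g$ using classes that are only known to be pseudo-effective.

\begin{lemma}\label{lem:psef}
Let $g\ge3$. If $\alpha\lambda-\sum_i\beta_i\delta_i$ is pseudo-effective on $\M_g$ and $\beta_i\ge\beta>0$ for all $i$, then $s_g\le\alpha/\beta$.
\end{lemma}

\begin{proof}
Let $s>\alpha/\beta$ be rational. Since $\lambda$ is big, so is $s\lambda-\delta$. Represent this class by an effective $\QQ$-divisor and remove the boundary components. What remains is a non-boundary divisor with $a=s$ and all $b_i\ge1$.
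\end{proof}

\subsection{Restriction to a boundary divisor}
Let $D$ be a non-boundary divisor on $\M_g$, and let $1\le i\le g/2$. Since $D$ does not contain $\Delta_i$, it pulls back to an effective divisor on $\M_{i,1}\times\M_{g-i,1}$. Restricting to a general fiber of the second projection, we see that
\begin{equation}\label{eq:restriction}
 D_i:=a\lambda+b_i\psi-b_0\delta_0-\sum_{j=1}^{i-1}b_j\delta_{j,\emptyset}
\end{equation}
is an effective class on $\M_{i,1}$.

\subsubsection{The descendent curve}
In \cite{FP} the class $D_i$ is paired with pencils on K3 surfaces. We pair it instead with $\psi^{3i-3}$, which Pandharipande \cite{Pa} used to bound slopes from below.

\begin{proposition}\label{prop:descendent}
For every non-boundary divisor on $\M_g$ and every $1\le i\le g/2$,
\[
 b_i\ge 12\,i\,b_0-\frac{i(i+4)}5\,a .
\]
\end{proposition}

\begin{proof}
Put $w=1/(24^i\,i!)$. On $\M_{i,1}$ one has the evaluations \cite{Pa}
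\[
 \int\psi^{3i-2}=w,\qquad
 \int\psi^{3i-3}\delta_0=12\,i\,w,\qquad
 \int\psi^{3i-3}\lambda=\frac{i(i+4)}5\,w .
\]
On $\delta_{j,\emptyset}$ the class $\psi$ is pulled back from $\M_{i-j,2}$, which has dimension at most $3i-4$. Hence $\int\psi^{3i-3}\delta_{j,\emptyset}=0$. Since $\psi$ is nef, we have $\int\psi^{3i-3}D_i\ge0$, and this is the claim.
\end{proof}

\begin{corollary}\label{cor:small}
If $b_0>0$ and $b_i\le2b_0$ for some $i\ge1$, then
\[
 \frac a{b_0}\ge\frac{50}{i+4}\ge\frac{10}i .
\]
\end{corollary}

\begin{proof}
We have $\frac{i(i+4)}5a\ge(12i-2)b_0\ge10\,i\,b_0$.
\end{proof}

\subsubsection{Descent to lower genus}
Let $\pi\colon\M_{i,1}\to\M_i$ be the forgetful map. Then $\pi^*\delta=\delta_0+\sum_{j=1}^{i-1}\delta_{j,\emptyset}$.

\begin{proposition}\label{prop:descent}
Let $D$ be a non-boundary divisor on $\M_g$ of finite slope. If $b_i=\min_jb_j$ for some $i\ge3$, then
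\[
 s_i\le s(D)+\frac6{i-1}.
\]
\end{proposition}

\begin{proof}
Scale $D$ so that $b_i=1$ and $a=s(D)$. By \eqref{eq:restriction}, the class $\psi+\pi^*(a\lambda-\delta)$ is effective. As $\psi$ is a limit of ample classes, the push-forward
\[
 \pi_*\bigl(\psi\cdot(\psi+\pi^*(a\lambda-\delta))\bigr)
 =\kappa+(2i-2)(a\lambda-\delta)
 =\bigl((2i-2)a+12\bigr)\lambda-(2i-1)\delta
\]
is pseudo-effective on $\M_i$. Apply Lemma \ref{lem:psef} with $\beta=2i-2$.
\end{proof}

\section{The two slopes}\label{sec:slopes}

Corollary \ref{cor:small} says that $b_i$ can be small only when $i$ is large compared with the reciprocal of the slope. For such $i$ we can increase $b_i$ cheaply, by adding a class whose coefficients grow with $i$. This gives Theorems \ref{thm:first} and \ref{thm:second}. Theorem \ref{thm:infinite} combines Corollary \ref{cor:small} with Proposition \ref{prop:descent}.

\subsection{Auxiliary classes}
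Moriwaki \cite{Mo} proved that
\begin{equation}\label{eq:moriwaki}
 \mathcal M:=\Bigl(8+\frac4g\Bigr)\lambda-\delta_0-\sum_{i\ge1}\frac{4i(g-i)}g\,\delta_i
\end{equation}
is weakly positive over the locus of smooth curves. In particular it is pseudo-effective. The next two statements are proved in Section \ref{sec:volumes}. They are not needed for Theorem \ref{thm:first}.

\begin{proposition}\label{prop:separating}
Put $x_i=\frac1{256}\bigl(i\log(g/i)\bigr)^2$ for $1\le i\le g/2$. For all sufficiently large $g$, the class $\kappa-\sum_{i\ge1}x_i\delta_i$ is big on $\M_g$.
\end{proposition}

\begin{proposition}\label{prop:liminf}
We have $\liminf_{g\to\infty}s_g=0$.
\end{proposition}

\begin{remark}
Bounding $s_g$ by means of volumes is the subject of \cite{BG}, and we claim no novelty for Proposition \ref{prop:liminf}. We include a short proof because only this qualitative statement is needed.
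\end{remark}

\subsection{Proof of Theorem \ref{thm:first}}\label{ss:first}
Scale $D$ so that $\min_jb_j=1$, and write $s=s(D)=a$. Put $\gamma=\min(b_0-1,1)$, and consider the pseudo-effective class
\[
 D+\frac{\gamma s}{20}\,\mathcal M=a'\lambda-\sum_ib_i'\delta_i .
\]

We claim that $b_i'\ge1+\gamma$ for all $i$. This is clear when $b_i\ge1+\gamma$, and in particular for $i=0$. Otherwise $b_i<2\le2b_0$, and Corollary \ref{cor:small} gives $s\ge10/i$. Since $i\le g/2$, we get
\[
 \frac{4i(g-i)}g\ge2i\ge\frac{20}s,
\]
so that $b_i'\ge b_i+\gamma\ge1+\gamma$.

Since $8+4/g<10$, we also have $a'\le s(1+\gamma/2)$. Lemma \ref{lem:psef} and $0\le\gamma\le1$ give
\[
 s_g\le s\,\frac{1+\gamma/2}{1+\gamma}\le s\Bigl(1-\frac\gamma4\Bigr).
\]
Thus $\gamma\le4(s-s_g)/s$. The right side is less than $1$ by hypothesis, so $\gamma=b_0-1$. As every $b_i$ is at least $1$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:second}}\label{ss:second}
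For large $g$ and $1\le i\le g/2$ we have
\begin{equation}\label{eq:log}
 i\,\bigl(\log(g/i)\bigr)^2\ge\tfrac14(\log g)^2 .
\end{equation}
This is immediate for $i\le\sqrt g$. For $i>\sqrt g$ the left side is at least $\sqrt g\,(\log2)^2$.

Let $D$ be a non-boundary divisor with $b_0=1$. If $b_i<1$, then $i\ge10/a$ by Corollary \ref{cor:small}. By \eqref{eq:log},
\[
 x_i\ge\frac1{256}\cdot\frac{10}a\cdot\frac{(\log g)^2}4\ge\frac1\eta,
 \qquad\text{where }\ \eta:=\frac{103\,a}{(\log g)^2}.
\]
By Proposition \ref{prop:separating}, the class $D+\eta(\kappa-\sum_ix_i\delta_i)$ is big. Its coefficient of $\lambda$ is $a+12\eta$, and each of its coefficients of $-\delta_i$ is at least $1$. Lemma \ref{lem:psef} gives
\[
 s_g\le a+12\eta\le\Bigl(1+\frac{1300}{(\log g)^2}\Bigr)a .
\]
Now take the infimum over $D$. \qed

\subsection{Proof of Theorem \ref{thm:infinite}}\label{ss:infinite}
We first record what a failure of the conjecture implies.

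\begin{proposition}\label{prop:failure}
If Conjecture \ref{conj} fails in genus $g$, then there is an integer $1\le i\le g/2$ such that
\begin{enumerate}
\item $s_g\ge50/(i+4)$;
\item if $i\ge3$, then $s_i\le s_g+6/(i-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are non-boundary divisors $D_k$ with $s(D_k)\to s_g$ for which $b_0$ is not the least boundary coefficient. After passing to a subsequence, the least coefficient is $b_i$ for one fixed $i\ge1$. Apply Corollary \ref{cor:small}, noting that $s(D_k)\ge a/b_0$, and Proposition \ref{prop:descent}. Then let $k\to\infty$.
\end{proof}

Suppose that for some $G\ge3$ the conjecture fails in every genus $g\ge G$. Take any $g_0\ge G$. Applying Proposition \ref{prop:failure} repeatedly, we obtain integers
\[
 g_0>g_1>\dots>g_k,\qquad g_{j+1}\le g_j/2,\qquad g_k<G\le g_{k-1}.
\]
For $j\le k-1$ we have $g_j-1\ge2^{k-1-j}(G-1)$. Use part (1) for the last step and part (2) for the others. This gives
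\[
 \frac{50}{G+3}\le s_{g_{k-1}}\le s_{g_0}+\sum_{j=1}^{k-1}\frac6{g_j-1}\le s_{g_0}+\frac{12}{G-1}.
\]
Hence
\[
 s_{g_0}\ge\frac{50}{G+3}-\frac{12}{G-1}>0
\]
for every $g_0\ge G$. This contradicts Proposition \ref{prop:liminf}. \qed

\section{Divisors of slope less than $13/2$}\label{sec:examples}

Both parts of Theorem \ref{thm:canonical} come from the birational geometry of the boundary divisors.

\subsection{Genus at most $31$}
We use two facts about $\cM_{i,2}$. First, for $i\ge4$ its pluricanonical forms extend from the smooth locus to a resolution, and its canonical class is
\[
 K=13\lambda+\psi_1+\psi_2-2\delta-\delta_{1,\emptyset};
\]
see \cite{HMu,Lo}. Second, $\cM_{i,2}$ has Kodaira dimension $-\infty$ for $4\le i\le15$. This is proved in \cite{Lo} for $i\le9$ and $i=11$, in \cite{FP} for $i=10$, in \cite{Ve,BCF} for $i=14$, and in \cite{Be} for $i=12,13,15$.

\begin{proof}[Proof of Theorem \ref{thm:canonical} (1)]
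Scale $D$ so that $\min_jb_j=1$. Then $a<13/2$. Suppose that $b_i=1$ for some $1\le i\le15$. Since $50/7>13/2$, Corollary \ref{cor:small} shows that $i\ge4$ and $b_1>2$. By \eqref{eq:restriction}, the class
\[
 E=a\lambda+\psi-\delta-\delta_{1,\emptyset}
\]
is effective on $\M_{i,1}$.

Let $p_k\colon\M_{i,2}\to\M_{i,1}$ keep the $k$-th marking. Then $p_k^*(\psi-\delta)=\psi_k-\delta$, and $p_k^*\delta_{1,\emptyset}-\delta_{1,\emptyset}$ is effective. Therefore
\[
 K-p_1^*E-p_2^*E-(13-2a)\lambda
\]
is an effective boundary class. Since $\lambda$ is semiample, some multiple of $K$ is effective. So $\cM_{i,2}$ has nonnegative Kodaira dimension, which is a contradiction. Thus the minimum is attained only by $b_0$.

For $24\le g\le31$ we have $s_g<13/2$ by \cite{EH}, so Conjecture \ref{conj} follows. For $g\le23$ it is proved in \cite{FP}.
\end{proof}

\subsection{Genus at least $49$}
Write $\Bp(L)$ for the augmented base locus of a big class $L$. It contains the stable base locus of every $\QQ$-divisor sufficiently close to $L$ \cite{ELMNP}. Takayama \cite{Tak} proved that, on a smooth projective variety $Y$ of general type, every irreducible component of $\Bp(K_Y)$ is uniruled.

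\begin{proof}[Proof of Theorem \ref{thm:canonical} (2)]
Let $Y\to\cM_g$ be a resolution, and let $S$ be the strict transform of $\Delta_{24}$. Then $Y$ is of general type, and $S$ is birational to $\cM_{24,1}\times\cM_{g-24,1}$. Each factor is fibered in curves of genus at least $2$ over a variety of general type \cite{EH}. So $S$ is not uniruled. As $S$ is a prime divisor, Takayama's theorem gives $S\not\subset\Bp(K_Y)$.

Hence, for small rational $\theta>0$, the class $K_Y+\theta S-7\theta\lambda$ has an effective representative that does not contain $S$. Its push-forward to $\cM_g$ does not contain $\Delta_{24}$. By the formula for the canonical class in \cite{HMu}, this push-forward has class
\[
 (13-7\theta)\lambda-2\delta-\delta_1+\theta\delta_{24}.
\]
Removing its boundary components leaves a non-boundary divisor $D$ with $a=13-7\theta$, with $b_{24}=2-\theta$, and with $b_j\ge2$ for $j\ne24$. Thus $b_{24}<b_0$, and
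\[
 s(D)=\frac{13-7\theta}{2-\theta}<\frac{13}2 .\qedhere
\]
\end{proof}

\section{Volumes on the moduli space of curves}\label{sec:volumes}

We now prove Propositions \ref{prop:separating} and \ref{prop:liminf}. As in \cite{Tai,BG}, we start from an ample class and bound the volume lost when sections are made to vanish along the boundary.

\subsection{The set-up}

\subsubsection{Normalized volumes}
For a real divisor class $L$ on a projective variety of dimension $n$, put $v(L)=\vol(L)/n!$. On a moduli stack, we define $v$ by pulling back to a finite cover by a variety and dividing by the degree. The function $v$ is continuous and homogeneous of degree $n$. It does not decrease when a pseudo-effective class is added, and it is positive exactly on big classes \cite[Section 2.2]{La}.

On a smooth projective variety, $\vol$ is continuously differentiable on the big cone. Its derivative at $L$ in the direction of a prime divisor $E$ is $n$ times the restricted volume \cite{BFJ}, hence at most $n\vol(L|_E)$. We apply this to a smooth finite cover of $\M_g$ \cite{Loo}. If $L$ is big, $y_j\ge0$ and $L_u=L-u\sum_jy_j\delta_j$, we get
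\begin{equation}\label{eq:loss}
 v(L_0)-v(L_1)\le\int_0^1\sum_jy_j\,v(\xi_j^*L_u)\,du .
\end{equation}
Here $\xi_0$ is the gluing map from $\M_{g-1,2}$, and $\xi_i$ for $i\ge1$ is the gluing map from $\M_{i,1}\times\M_{g-i,1}$. If the path leaves the big cone, one integrates only up to that point, so \eqref{eq:loss} still holds.

\subsubsection{Weil--Petersson volumes}
Let $V_{g,n}$ be $v(\kappa)$ on $\M_{g,n}$, and write $V_g=V_{g,0}$. Up to the factor $(2\pi^2)^{3g-3+n}$, this is the Weil--Petersson volume. By Mirzakhani and Zograf \cite[Theorem 1.2]{MZ}, for $n=0,1$ the ratio of $V_{g,n}$ to
\[
 \frac{(2g-3+n)!}{\sqrt g}\Bigl(\frac2{\pi^2}\Bigr)^g
\]
lies between two positive constants. For $1\le i\le g/2$ we have $\binom{2g-4}{2i-2}\ge(g/i)^{2i-2}$. So there is a constant $C_0$ such that
\begin{equation}\label{eq:ratios}
 V_{g-1}\le\frac{C_0}{g^2}V_g,\qquad
 V_{i,1}V_{g-i,1}\le\frac{C_0}g\Bigl(\frac gi\Bigr)^{2-2i}V_g .
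\end{equation}

By \cite{Mi07}, the number $v(\kappa+x\psi)$ on $\M_{h,1}$ is, up to the same factor, the volume of the moduli space of surfaces with one geodesic boundary of length $\ell=2\pi\sqrt x$. That volume is at most $e^{\ell/2}$ times its value at $\ell=0$ \cite[Section 3]{Mi13}. Thus
\begin{equation}\label{eq:growth}
 v(\kappa+x\psi)\le e^{\pi\sqrt x}\,V_{h,1}\qquad(x\ge0).
\end{equation}

\subsubsection{The separating boundary}
Let $i\ge1$. Then $\xi_i^*\delta_j$ is effective for $j\ne i$, and $\xi_i^*\delta_i+\psi+\psi'$ is effective, where $\psi,\psi'$ belong to the two factors. Also $\xi_i^*\kappa$ is the sum of the classes $\kappa$ of the factors. So, for any $y_j\ge0$, the estimates \eqref{eq:ratios} and \eqref{eq:growth} give
\begin{equation}\label{eq:separating}
 v\Bigl(\xi_i^*\bigl(\kappa-\textstyle\sum_jy_j\delta_j\bigr)\Bigr)
 \le \displaystyle\frac{C_0}g\,e^{2\pi\sqrt{y_i}}\Bigl(\frac gi\Bigr)^{2-2i}V_g .
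\end{equation}

\subsection{Proof of Proposition \ref{prop:separating}}
Since $x\le e^{\sqrt x}$ for $x\ge0$, we have
\[
 x_i\,e^{2\pi\sqrt{x_i}}\le e^{8\sqrt{x_i}}=(g/i)^{i/2}.
\]
By \eqref{eq:loss}, \eqref{eq:separating} and $g/i\ge2$,
\[
 1-\frac{v(\kappa-\sum_ix_i\delta_i)}{V_g}
 \le\frac{C_0}g\sum_{i=1}^{\lfloor g/2\rfloor}\Bigl(\frac gi\Bigr)^{2-3i/2}
 \le\frac{C_0}g\Bigl(\sqrt g+\sum_{i\ge2}2^{\,2-3i/2}\Bigr).
\]
The right side tends to $0$, so the volume is positive for large $g$. \qed

\subsection{Proof of Proposition \ref{prop:liminf}}
Put
\[
 u_g(t)=v(\kappa-t\delta)/V_g .
\]
This is a nonincreasing function of $t\ge0$ with $u_g(0)=1$. Fix $T>0$. Below, $t\in[0,T]$, and $C_1,C_2,\dots$ are positive constants depending only on $T$.

\subsubsection{The non-separating boundary}
Let $h=g-1$. On $\M_{h,n}$ put
\[
 \Lambda_n(p)=p\kappa+t\Bigl(\sum_k\psi_k-\delta\Bigr).
\]
Then $\xi_0^*(\kappa-t\delta)=\Lambda_2(1)$. For the forgetful map $\pi\colon\M_{h,n+1}\to\M_{h,n}$ we have
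\[
 \Lambda_{n+1}(p)=\pi^*\Lambda_n(p)+(p+t)\psi_{n+1},\qquad \pi_*(\psi_{n+1}^2)=\kappa .
\]
The nef class $\psi_{n+1}$ has degree $e_n=2h-2+n$ on the fibers. Theorem \ref{thm:fibration} below, applied over a smooth projective cover of $\M_{h,n}$, gives
\[
 v\bigl(\Lambda_{n+1}(p)\bigr)\le(p+t)\,e_n\;v\Bigl(\Lambda_n\bigl(p+\tfrac{p+t}{e_n}\bigr)\Bigr).
\]
Using this for $n=1$ and then for $n=0$, we obtain
\[
 v\bigl(\Lambda_2(1)\bigr)\le C_1g^2\,v\bigl(\Lambda_0(\rho)\bigr)
 =C_1g^2\rho^{\,3g-6}\,V_{g-1}\,u_{g-1}(t/\rho),
 \qquad \rho:=1+\frac{C_1}g .
\]
The factor $\rho^{3g-6}$ is bounded. By \eqref{eq:ratios},
\begin{equation}\label{eq:nonseparating}
 v\bigl(\xi_0^*(\kappa-t\delta)\bigr)\le C_2\,V_g\,u_{g-1}(t/\rho).
\end{equation}

\subsubsection{A recursive inequality}
By \eqref{eq:separating}, the separating divisors contribute at most $C_3V_g/g$ in total. So \eqref{eq:loss} and \eqref{eq:nonseparating} give, for $0\le t\le t+\eta\le T$,
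\[
 u_g(t)-u_g(t+\eta)\le\eta\Bigl(C_2\,u_{g-1}(t/\rho)+\frac{C_3}g\Bigr).
\]
(The left side vanishes if $\kappa-t\delta$ is not big.) In particular, the functions $u_g$ are Lipschitz on $[0,T]$, uniformly in $g$. Hence $u_{g-1}(t/\rho)\le u_{g-1}(t)+C_4/g$.

Choose an integer $N\ge2C_2T$ and put $\eta=T/N$. Then
\[
 u_g(t)\le u_g(t+\eta)+\tfrac12u_{g-1}(t)+\frac{C_5}g .
\]
Therefore $U(t)=\limsup_gu_g(t)$ satisfies $U(t+\eta)\ge\frac12U(t)$, and so $U(T)\ge2^{-N}$. It follows that
\[
 \kappa-T\delta=12\lambda-(T+1)\delta
\]
is big for infinitely many $g$. For these $g$, Lemma \ref{lem:psef} gives $s_g\le12/(T+1)$. As $T$ was arbitrary, the proposition follows. \qed

\section{Volumes on families of curves}\label{sec:fibration}

Nothing in this section is specific to moduli spaces.

\subsection{The statement}
Let $\pi\colon X\to Y$ be a surjective morphism of projective varieties with one-dimensional general fiber, where $Y$ is smooth of dimension $n\ge1$. Let $N$ be a nef divisor class on $X$ of degree $e>0$ on the general fiber.

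\begin{theorem}\label{thm:fibration}
For every real divisor class $M$ on $Y$ and every $x>0$,
\[
 v(\pi^*M+xN)\le x\,e\;v\Bigl(M+\frac xe\,\pi_*(N^2)\Bigr).
\]
\end{theorem}

\subsection{Proof of Theorem \ref{thm:fibration}}
By continuity we may assume that $L=\pi^*M+xN$ is rational and big. By Fujita's approximation theorem \cite[Theorem 11.4.4]{La}, there are a birational morphism $\mu\colon X'\to X$ and a nef $\QQ$-divisor $A$ on $X'$ such that $\mu^*L-A$ is effective and $A^{n+1}$ is as close to $\vol(L)$ as we wish. After flattening, we may assume that $X'$ has a flat morphism $\pi'$ to a smooth birational model $Y'\to Y$. We write $N$ also for $\mu^*N$.

Put $P=\frac1e\pi'_*(A\cdot N)$. For a curve $\Gamma\subset Y'$, flatness gives
\[
 e\,P\cdot\Gamma=A\cdot N\cdot\pi'^*[\Gamma]\ge0,
\]
so $P$ is nef. The push-forward of $P$ to $Y$ is
\[
 M+\frac xe\pi_*(N^2)-\frac1e\pi_*\bigl(N\cdot\mu_*(\mu^*L-A)\bigr),
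\]
and the class subtracted is pseudo-effective. Volumes do not decrease under birational push-forward. Hence
\begin{equation}\label{eq:P}
 P^n\le\vol\Bigl(M+\frac xe\pi_*(N^2)\Bigr).
\end{equation}

The class $A-xN$ has degree at most $0$ on the general fiber, so it is not big. Siu's criterion \cite[Theorem 2.2.15]{La} then gives
\begin{equation}\label{eq:siu}
 A^{n+1}\le(n+1)\,x\,A^n\cdot N .
\end{equation}

Finally, let $Q$ be the sum of $P$ and a small ample class. Then
\[
 (\pi'^*Q)^n\cdot N=e\,Q^n>0,\qquad
 A\cdot(\pi'^*Q)^{n-1}\cdot N=e\,P\cdot Q^{n-1}\le e\,Q^n .
\]
The Hodge-type inequality \cite[Theorem 1.6.3]{La}
\[
 (A^n\cdot N)\bigl((\pi'^*Q)^n\cdot N\bigr)^{n-1}\le\bigl(A\cdot(\pi'^*Q)^{n-1}\cdot N\bigr)^n
\]
gives $A^n\cdot N\le e\,Q^n$. Letting $Q$ tend to $P$ and using \eqref{eq:siu}, we obtain
\[
 A^{n+1}\le(n+1)\,x\,e\,P^n .
\]
Divide by $(n+1)!$, apply \eqref{eq:P}, and let $A^{n+1}$ tend to $\vol(L)$. \qed

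\end{document}
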